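\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}
\usepackage{hyperref}
\setlist{nolistsep}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{defsfacs}[lem]{Definitions \& Facts}
\newtheorem{remark}[lem]{Remark}

\newcommand{\Res}{\mathsf{Res}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Lines in finite classical Lie incidence geometries]{A short proof of the characterisation of lines in finite Lie incidence geometries of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Busch and Van Maldeghem determined the smallest sets of points of a finite projective or polar Grassmannian that have no common opposite. We give a short proof of their theorem. Its main step projects the set onto a singular subspace and then turns that subspace about its hyperplanes. This settles singular subspaces of all intermediate dimensions at once, for every kind of form and every finite field.
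\end{abstract}
\maketitle

\section{Introduction}

A set of vertices of one type in a spherical building is called a \emph{blocking set} if no vertex is opposite all of them. For points of a projective space this says that the set meets every hyperplane, and by a theorem of Bose \& Burton \cite{BB} the smallest such sets are the lines. Busch \& Van Maldeghem \cite{BVM} extended this theorem to the Grassmannians of finite projective spaces and finite classical polar spaces. The aim of this article is a simpler proof of their result, whose precise form is Theorem~\ref{A} below.

\smallbreak
\textbf{Main Result.} \emph{If the lines of a finite classical Grassmannian carry $c+1$ points, then its blocking sets have at least $c+1$ points. Equality holds for the lines, the hyperbolic lines of symplectic residues, and, in characteristic~$2$, the ovoids of proper ideal symplectic subquadrangles of residues, and for no other sets.}
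\medbreak

Most of the work in \cite{BVM} concerns singular subspaces of a polar space that are neither points nor maximal. The non-symplectic spaces are handled there by a descending induction on the dimension, in three steps with further subcases. The symplectic spaces need a double induction, a separate lemma for lines and a computation in coordinates over $\F_2$.

We replace all of this by one argument. Let $Z_0,\dots,Z_s$ be a blocking set of singular $k$-spaces over $\F_s$. As in \cite{BVM}, we project it onto a suitable singular $(k+1)$-space $B$ and obtain the points $y_0,\dots,y_s$ of a line $L$. The new observation is that $B$ can be turned about every hyperplane that meets $L$ just in $y_i$, and that the resulting positions of $y_j$ span all of $(y_i+Z_j)^\perp$ (Lemma~\ref{turn}). A few lines then show that the $(k-1)$-spaces $Z_i\cap L^\perp$ coincide (Proposition~\ref{kernel}), and only a question about points remains. The same idea treats projective spaces without induction. For maximal singular subspaces we use one induction, valid for all non-hyperbolic polar spaces, and the hyperbolic case follows from it.

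Beyond the basic theory of forms, the proof rests on the theorem of Bose \& Burton alone. Some textbook facts on generalised quadrangles serve to name the examples. We do not need triality, the existence of chambers opposite given chambers, or the classification of geometric lines by Kasikova \& Van Maldeghem \cite{KVM}, all of which are used in \cite{BVM}.

\medbreak
Several ingredients come from earlier work. The rank~$2$ case (Lemma~\ref{quad}) is due to De Beule, Hallez, Metsch \& Storme \cite[Theorem~1.2]{DHMS}, and we include essentially their proof. Their stability theorem \cite[Theorem~3.1]{DHMS} also covers the maximal singular subspaces of parabolic and elliptic quadrics and of $\sH(2n,q^2)$, $q>3$. Induction by projection from an uncovered point is the method of both \cite{DHMS} and \cite{BVM}; our contribution there is to run it on the single property $(\dagger)$ in the proof of Proposition~\ref{generators}. From \cite{BVM} we also take the argument for points (Lemma~\ref{points}, given there for quadrics), the last step of Proposition~\ref{generators}, and the passage between parabolic and hyperbolic quadrics, which we use in the reverse direction. Buildings of exceptional type are studied in \cite{BVM2} and are not considered here.

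\section{Preliminaries}

Throughout, $V$ is a finite-dimensional vector space over $\F_s$, and \emph{all dimensions are vector space dimensions}. Thus points, lines and planes are $1$-, $2$- and $3$-spaces. The standard facts on polar spaces recalled below can be found in \cite[Chapter~2]{SRG}; for the associated buildings see \cite{Tits}.

\subsection{Polar spaces}

\begin{defsfacs}[\textbf{Classical polar spaces}]
A finite \emph{classical polar space} $\Gamma$ consists of the subspaces of $V$ on which a given non-degenerate alternating, Hermitian or quadratic form vanishes. These subspaces are called \emph{singular}; the points and lines \emph{of $\Gamma$} are the singular ones. The maximal singular subspaces, or \emph{generators}, have a common dimension $n$, the \emph{rank}. Each singular $(n-1)$-space lies in $t+1$ generators, and $(s,t)$ is the \emph{order}. There are six families.
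\[
\begin{array}{lll@{\qquad\quad}lll}
\text{symplectic}&\sW(2n-1,s)&t=s&\text{elliptic}&\sQ^-(2n+1,s)&t=s^2\\
\text{parabolic}&\sQ(2n,s)&t=s&\text{small Hermitian}&\sH(2n-1,s)&t=s^{1/2}\\
\text{hyperbolic}&\sQ^+(2n-1,s)&t=1&\text{large Hermitian}&\sH(2n,s)&t=s^{3/2}
\end{array}
\]
The isometry group is transitive on the singular subspaces of each dimension, and $\Gamma$ has
\begin{equation}\label{number}
P_n=(s^{n-1}t+1)\frac{s^n-1}{s-1}
\end{equation}
points. If $t=1$, the generators form two \emph{classes}, with $X$ and $Z$ in the same class exactly when $n-\dim(X\cap Z)$ is even. The space $\sQ^+(3,s)$ is a \emph{grid}, and its two classes of lines are \emph{reguli}.
\end{defsfacs}

Let $\beta$ be the alternating or Hermitian form, or the bilinear form $Q(v+w)-Q(v)-Q(w)$ of the quadratic form $Q$, and let $\perp$ denote orthogonality with respect to $\beta$. For even $s$, the polar spaces $\sQ(2n,s)$ and $\sW(2n-1,s)$ are isomorphic. We regard this space as both parabolic and symplectic, and compute in its symplectic model. So $\beta$ is always non-degenerate. For any two subspaces $X,Z$ we have
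\begin{equation}\label{rank}
\dim X-\dim(X\cap Z^\perp)=\dim Z-\dim(Z\cap X^\perp),
\end{equation}
because both sides equal the rank of $\beta$ on $X\times Z$.

\begin{defsfacs}[\textbf{Opposition, residues}]
Singular $k$-spaces $X$ and $Z$ are \emph{opposite} if $X\cap Z^\perp=0$. This relation is symmetric by \eqref{rank}, and for generators it means $X\cap Z=0$. The \emph{residue} $\Res(A)$ of a singular subspace $A$ is the polar space induced on $A^\perp/A$. It belongs to the same family as $\Gamma$ and has rank $n-\dim A$. A singular subspace $Z$ gives the singular subspace
\[
Z^A=\bigl((Z\cap A^\perp)+A\bigr)/A
\]
of $\Res(A)$, which is a generator if $Z$ is one.
\end{defsfacs}

\begin{defn}[\textbf{Hyperbolic line}]
A \emph{hyperbolic line} of a symplectic polar space is the set of points of a non-degenerate $2$-space.
\end{defn}

\begin{defsfacs}[\textbf{Generalised quadrangles}]\label{GQ}
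In a \emph{generalised quadrangle} of order $(s,t)$, lines have $s+1$ points, points lie on $t+1$ lines, two points lie on at most one line, and a point off a line is collinear to exactly one point of that line. There are $(s+1)(st+1)$ points and $(t+1)(st+1)$ lines. A \emph{spread} is a partition of the points into lines, and an \emph{ovoid} is the dual notion. A \emph{subspace} is a set of points containing every line on which it has two points. A subquadrangle is \emph{ideal} if it has the same parameter $t$. The classical quadrangles are the classical polar spaces of rank~$2$. The following facts from \cite{FGQ} are used only in Lemma~\ref{names}.
\begin{enumerate}[label=(\alph*)]
\item The dual of $\sQ(4,q)$ is $\sW(3,q)$, and the dual of $\sQ^-(5,q)$ is $\sH(3,q^2)$ \cite[3.2.1, 3.2.3]{FGQ}.
\item For odd $q$, there is no subquadrangle of order $(q,1)$ in $\sW(3,q)$ and no spread in $\sQ(4,q)$ \cite[3.3.1, 3.4.1]{FGQ}.
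\item A quadrangle of order $(q^2,q)$, $q>1$, has no spread \cite[1.8.3, dualised]{FGQ}.
\item In a quadrangle of order $(q,q)$, $q>1$, a proper subspace containing two disjoint lines is a subquadrangle of order $(q,1)$ \cite[2.3.1, 2.2.2]{FGQ}.
\end{enumerate}
\end{defsfacs}

\subsection{Detailed description of the main result}

Let $\Delta$ be the building of one of the following: a projective space $\PG(n,s)$ with $n\geq2$; a finite generalised quadrangle of order $(s,t)$ with $s,t\geq 2$, classical or not; or a finite classical polar space $\Gamma$ of rank $n\geq3$ and order $(s,t)$. This includes every irreducible thick finite classical building of rank at least~$2$.

The vertices of type $k$ are the points of the \emph{$k$-Grassmannian} of $\Delta$. Its lines have $c+1$ points, where $c+1$ is the number of chambers on a panel of cotype $\{k\}$. Explicitly:
\begin{itemize}
\item In a projective space, the vertices of type $k$ are the $k$-spaces. A line consists of those lying between a $(k-1)$-space and a $(k+1)$-space, and $c=s$.
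\item In a polar space, the same holds with singular subspaces, provided that
\begin{equation}\label{range}
1\leq k\leq n-2,\qquad\text{or}\qquad k=n-1\geq 1\ \text{ and }\ t\geq2.
\end{equation}
\item If $t\geq2$, the vertices of type $n$ are the generators. A line consists of those through a singular $(n-1)$-space, and $c=t$.
\item If $t=1$ (the \emph{oriflamme geometry}), the types $n-1$ and $n$ are the two classes of generators. A line consists of the generators of one class through a singular $(n-2)$-space, and $c=s$.
\end{itemize}

\begin{theo}[Busch \& Van Maldeghem \cite{BVM}]\label{A}
A set $T$ of at most $c+1$ vertices of type $k$ of $\Delta$ is blocking if, and only if, one of the following holds. In each case $|T|=c+1$.
\begin{enumerate}[label=$(\arabic*)$]
\item $T$ is a line of the $k$-Grassmannian.
\item $\Delta$ is a generalised quadrangle, and $T$ is an ovoid of a subquadrangle of order $(s/t,t)$ or a spread of a subquadrangle of order $(s,t/s)$.
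\item $\Gamma$ is symplectic, $k<n$, and $T$ is a hyperbolic line in the residue of a singular $(k-1)$-space.
\item $\Gamma$ is parabolic, $k=n$, and $T$ is a regulus in the residue of a singular $(n-2)$-space.
\item $\Gamma$ is small Hermitian, $s$ is even, $k=n-1$, and $T$ is an ovoid of a subquadrangle $\sW(3,t)$ in the residue of a singular $(n-2)$-space.
\item $\Gamma$ is elliptic, $s$ is even, $k=n$, and $T$ is a spread of a subquadrangle $\sW(3,s)$ in the residue of a singular $(n-2)$-space.
\end{enumerate}
\end{theo}

\begin{remark}
For $t=1$, the singular $(n-1)$-spaces are not vertices of $\Delta$. They have to be left out, since every ovoid of a grid is a blocking set of $s+1$ points.
\end{remark}

\begin{remark}
The second result of \cite{BVM} identifies the smallest blocking sets with the geometric lines when $c$ is odd. It is obtained there by comparing the above list with that of \cite{KVM}, and this comparison applies unchanged.
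\end{remark}

\section{Proof of the main result}

We work with \emph{families} $Z_0,\dots,Z_c$, in which repetitions are allowed. This takes care of sets with fewer than $c+1$ elements. ``Two members'' always means members with different indices. Since $c\geq 2$, there are at least three indices.

We first recall the theorem of Bose \& Burton in the form in which we need it.

\begin{prop}[\cite{BB}]\label{BB}
Let $\dim V\geq2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If every hyperplane of $V$ contains one of the points $y_0,\dots,y_s$, then these are the $s+1$ distinct points of a line.
\item If $s+1$ proper subspaces cover $V$, then they are the $s+1$ distinct hyperplanes through a subspace $D$ of codimension~$2$.
\end{enumerate}
\end{prop}

For hyperplanes, (b) is the dual of (a). In general, enlarge each subspace to a hyperplane. The subspace must then contain all points of its hyperplane outside $D$, and these span the hyperplane.

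\subsection{Projective spaces---Type \texorpdfstring{$\mathsf{A}_n$}{An}}

\begin{prop}\label{An}
Let $0<k<\dim V$. If the $k$-spaces $Z_0,\dots,Z_s$ have no common complement in $V$, then they are the $s+1$ distinct $k$-spaces between a $(k-1)$-space and a $(k+1)$-space.
\end{prop}

\begin{proof}
Let $A$ be maximal subject to $A\cap Z_i=0$ for all $i$. The subspaces $A+Z_i$ are proper by assumption and cover $V$ by maximality. So they are the distinct hyperplanes through a subspace $D\supseteq A$ of codimension~$2$, and no $Z_i$ lies in $D$.

Choose any points $y_0$ of $Z_0$ and $y_1$ of $Z_1$ outside $D$, and put $B=A+y_0+y_1$. Then $B+Z_i=V$ and $\dim B=\dim V-k+1$, so $B$ meets each $Z_i$ in a single point $y_i$. A hyperplane of $B$ missing all these points would be a common complement. Hence they are the distinct points of a line, and
\[
y_0+Z_h=y_1+Z_h\qquad\text{for all }h\geq2 .
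\]
This $(k+1)$-space therefore depends on neither $y_0$ nor $y_1$. The possible choices of these points span $Z_0$ and $Z_1$, so it equals $R=Z_0+Z_1$. Thus all $Z_i$ are hyperplanes of $R$. They cover $R$, since an uncovered point and a complement of $R$ would span a common complement. Now apply Proposition~\ref{BB}(b) to $R$.
\end{proof}

\subsection{Opposition in polar spaces}

In this subsection $\Gamma$ is a classical polar space of rank $n$ and order $(s,t)$. We begin with three elementary observations.

\begin{lem}\label{residue}
A family of singular $k$-spaces $Z_i$ that all properly contain a subspace $K$ is blocking in $\Gamma$ if, and only if, the family of the $Z_i/K$ is blocking in $\Res(K)$.
\end{lem}

\begin{proof}
By induction we may assume that $K$ is a point. If $X$ is opposite $Z_i$, then $X^K$ is a $(k-1)$-space opposite $Z_i/K$. Conversely, take a point $p$ of $\Gamma$ not orthogonal to $K$, and identify $\Res(K)$ with $(K+p)^\perp$. If $Y$ is opposite $Z_i/K$ in this space, then $Y+p$ is opposite $Z_i$, because $(Y+p)\cap K^\perp=Y$.
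\end{proof}

\begin{lem}\label{span}
Suppose $n\geq1$ and $(n,t)\neq(1,1)$. Then the points of $\Gamma$ that are not orthogonal to a given point $\langle e\rangle$ of $\Gamma$ span $V$.
\end{lem}

\begin{proof}
Take a singular vector $f$ with $\beta(e,f)=1$, and put $W=\langle e,f\rangle^\perp$. For every $w\in W$ there is a singular vector $v_w=f+w+\lambda e$, and it is not orthogonal to $e$. So it suffices to show that $e$ lies in the span of such vectors. For an alternating or Hermitian form, $\lambda$ can be chosen in more than one way, and we are done. For a quadratic form, $\lambda=-Q(w)$, and so
$v_w+v_{w'}-v_{w+w'}-v_0=\beta(w,w')e$.
This is non-zero for suitable $w,w'$, as $W$ is non-degenerate and, by assumption, non-zero.
\end{proof}

\begin{lem}\label{count}
Suppose $n\geq2$ and $(n,t)\neq(2,1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $s+1$ singular subspaces of dimension at least $2$, some point of $\Gamma$ is orthogonal to none of them.
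\item Given $s+1$ points of $\Gamma$, some line of $\Gamma$ is orthogonal to none of them.
\end{enumerate}
\end{lem}

\begin{proof}
The number of points of $\Gamma$ orthogonal to a given line of $\Gamma$ is
\[
m=s+1+s^2P_{n-2}=\sum_{j=0}^{n-1}s^j+t\sum_{j=n-1}^{2n-4}s^j=P_n-t(s+1)s^{2n-3}.
\]
We have $m<t(s+1)s^{2n-4}$. For $n=2$ this says $t>1$, and for $n\geq3$ it follows from
$m\leq s^{n-1}+t\sum_{j=0}^{2n-4}s^j<ts^{2n-4}+ts^{2n-3}$.
Hence $sm<P_n-m$, that is, $m/P_n<1/(s+1)$. This proves (a). By double counting, $m/P_n$ is also the proportion of lines orthogonal to a given point, which proves (b).
\end{proof}

\begin{defn}[\textbf{Screen, projections}]
A \emph{screen} for a family $Z_0,\dots,Z_s$ of singular $k$-spaces is a singular $(k+1)$-space $B$ with $Z_i\cap B^\perp=0$ for all $i$. In particular $Z_i\cap B=0$. By \eqref{rank}, $y_i=B\cap Z_i^\perp$ is a point, the \emph{projection} of $Z_i$. For a second screen $B'$ we write $y_i'$.
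\end{defn}

\begin{lem}\label{screen}
If $k$ satisfies \eqref{range}, then every family $Z_0,\dots,Z_s$ of singular $k$-spaces has a screen. If the family is blocking, then its projections onto any screen are the $s+1$ distinct points of a line; in particular, its members are distinct.
\end{lem}

\begin{proof}
Suppose that $A$ is a singular $j$-space, $j<k$, with $\dim(Z_i\cap A^\perp)=k-j$ for all $i$; the zero space is an example. By \eqref{rank}, $A\cap Z_i\subseteq A\cap Z_i^\perp=0$, so $\dim Z_i^A=k-j$. By \eqref{range}, Lemma~\ref{count} applies to $\Res(A)$. If $j<k-1$, part (a) extends $A$ to a $(j+1)$-space with the same property. If $j=k-1$, part (b) extends $A$ to a screen.

A hyperplane of a screen is opposite $Z_i$ exactly when it misses $y_i$. So the second assertion follows from Proposition~\ref{BB}(a).
\end{proof}

\subsection{Polar spaces---Types \texorpdfstring{$\mathsf{B}_n$, $\mathsf{C}_n$ and $\mathsf{D}_n$}{Bn, Cn and Dn}}

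We treat points first, then generators, and then the dimensions in between.

\begin{lem}\label{points}
In a classical polar space $\Gamma$ of rank at least $3$, a blocking family of points $p_0,\dots,p_s$ is a line of $\Gamma$, or $\Gamma$ is symplectic and the family is a hyperbolic line.
\end{lem}

\begin{proof}
The $p_i$ are distinct by Lemma~\ref{screen}. It suffices to show that they fill a $2$-space of $V$. Indeed, a $2$-space spanned by singular points is singular or non-degenerate, and in the second case it has only $2$ singular points for a quadric and $\sqrt s+1$ for a Hermitian form.

Suppose that they do not. We first find a point $y$ of $\Gamma$, different from all $p_i$, such that at least two of the $p_i$ lie in $y^\perp$, and those in $y^\perp$ lie on at most $s$ lines through $y$. If two members are collinear, take for $y$ a point of their line that is not a member. Otherwise we may assume $p_2\not\subseteq p_0+p_1$. By Lemma~\ref{span}, $(p_0+p_1)^\perp$ is spanned by singular points, and we take for $y$ one of them outside $p_2^\perp$.

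Any $s$ points of $\Res(y)$ have a common opposite. This is clear for a grid, and otherwise follows from Lemma~\ref{screen} by repeating one of the points. So some line of $\Gamma$ through $y$ is orthogonal to no $p_i$. This line is a screen on which two projections equal $y$, contradicting Lemma~\ref{screen}.
\end{proof}

In rank~$2$, points and lines are dual to each other, so it is enough to consider lines.

\begin{lem}[\cite{DHMS}]\label{quad}
In a generalised quadrangle of order $(s,t)$, $s,t\geq2$, a family of $t+1$ lines is blocking if, and only if, it consists of all lines through a point or is a spread of a subquadrangle of order $(s,t/s)$.
\end{lem}

\begin{proof}
Let the family be blocking, and let $U$ be the union of its members. For a point $x\notin U$, each member meets exactly one of the $t+1$ lines through $x$, and each of these lines meets a member. So none of them meets two members. In other words, a line meeting two members lies in $U$.

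Suppose that two members share a point $p$. Then all $s(t+1)$ points other than $p$ on the lines through $p$ lie in $U$. A member contains $s$ of them if it passes through $p$, and only one otherwise. So the members are the $t+1$ lines through $p$.

Suppose next that the members are pairwise disjoint. Then $U$ is a subspace. A point of $U$ lies on one member and is collinear to one point of each of the other $t$ members, so it lies on $1+t/s$ lines inside $U$. Hence $U$ is a subquadrangle of order $(s,t/s)$, with the family as a spread.

Conversely, the lines through a point are clearly blocking. A subquadrangle of order $(s,t')$ with $st'=t$ has $(s+1)(t+1)$ points and $(t'+1)(t+1)$ lines. Each of its points lies on $t-t'$ further lines, which meet it in that point only. It therefore meets
\[
(t+1)\bigl(t'+1+(s+1)(t-t')\bigr)=(t+1)(st+1)
\]
lines, that is, all lines. So its spreads, which have $t+1$ members, are blocking.
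\end{proof}

The next lemma names these examples in the classical quadrangles.

\begin{lem}\label{names}
Let $\Gamma$ be a classical quadrangle of order $(s,t)$, $t\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T$ is a spread of a subquadrangle $S$ of order $(s,t/s)$, then either $\Gamma\cong\sQ(4,s)$ and $T$ is a regulus, or $\Gamma=\sQ^-(5,s)$, $s$ is even and $S\cong\sW(3,s)$.
\item If $T$ is an ovoid of a subquadrangle $S$ of order $(s/t,t)$, then either $\Gamma\cong\sW(3,s)$ and $T$ is a hyperbolic line, or $\Gamma=\sH(3,t^2)$, $t$ is even and $S\cong\sW(3,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $t\geq s$, and $t=s^{3/2}$ is excluded by \ref{GQ}(c). If $t=s$, then $S$ is a grid and \ref{GQ}(b) applies. Let $t=s^2$. Two disjoint lines of $S$ span a $4$-space $R$, which meets $\Gamma$ in a grid. Together with a point of $S$ outside $R$ they span a hyperplane $P$. The subspace $S\cap P$ of $S$ is not a grid, as it does not lie in $R$. So $S\subseteq P$ by \ref{GQ}(d). The section of $\Gamma$ by $P$ contains disjoint lines, hence is a $\sQ(4,s)$, and it equals $S$ by counting points. By \ref{GQ}(b), $s$ is even, and so $S\cong\sW(3,s)$.

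(ii) Here $s=t$ or $s=t^2$, and by \ref{GQ}(a) the assertion is the dual of (i).
\end{proof}

\begin{prop}\label{generators}
Let $Z_0,\dots,Z_t$ be a blocking family of generators of a classical polar space $\Gamma$ with $n\geq2$ and $t\geq2$. Then any two members intersect in one and the same subspace $K$. Moreover, either $\dim K=n-1$, or $\dim K=n-2$ and the $Z_i/K$ form a spread of a subquadrangle of order $(s,t/s)$ of $\Res(K)$.
\end{prop}

\begin{proof}
We use induction on $n$, starting from Lemma~\ref{quad}. Let $n\geq3$, and call a point of $\Gamma$ a \emph{hole} if it lies in no member. For a hole $x$, a line of $\Gamma$ through $x$ is a point of $Z_i^x$ exactly when it meets $Z_i$. So the $Z_i^x$ form a blocking family in $\Res(x)$. By induction, a point in two of them lies in all of them. This gives:
\begin{center}
$(\dagger)$\quad\emph{A line of $\Gamma$ that contains a hole and meets two members meets all members.}
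\end{center}

Suppose that two members share a point $p$. By \eqref{number}, at least $s^{n-2}t+1>t+1$ generators are needed to cover the points of $\Res(p)$. So the $Z_i^p$ do not cover them, and there is a line through $p$ whose other points are all holes. By $(\dagger)$, every member contains $p$. Lemma~\ref{residue} and induction in $\Res(p)$ now give the assertion.

It remains to exclude that the members are pairwise disjoint. In that case, take a point $u$ of $Z_0$ and consider the generator $G=u+(Z_1\cap u^\perp)$. It meets $Z_1$ in a hyperplane of $G$, and hence every other member in at most a point. Each line of $G$ through $u$ meets both $Z_0$ and $Z_1$. Suppose that one of these lines contains a hole. By $(\dagger)$ it contains a point of each member, and so it contains $G\cap Z_i$ for all $i\neq1$. Any other line of $G$ through $u$ then contains $s-1$ holes and misses $Z_2$, contradicting $(\dagger)$.

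So $G$ contains no hole, and the $s^{n-1}$ points of $G$ outside $Z_1$ lie in distinct members. Thus $s^{n-1}\leq t\leq s^2$. It follows that $\Gamma=\sQ^-(7,s)$ and that every member meets $G$. In particular, $Z_2$ has a point in $u+Z_1$ for every point $u$ of $Z_0$. Different $u$ give different points, since $Z_1\cap Z_2=0$, and therefore $Z_2\subseteq Z_0+Z_1$. But $Z_0+Z_1$ meets $\Gamma$ in a $\sQ^+(5,s)$. Two of the planes $Z_0,Z_1,Z_2$ belong to the same class of this quadric and hence meet, a contradiction.
\end{proof}

We now come to the main step. In the next two statements, $\Gamma$ is a classical polar space, $k$ satisfies \eqref{range}, and $Z_0,\dots,Z_s$ is a blocking family of singular $k$-spaces. For screens $B$ and $B'$, the lines formed by the projections are denoted by $L$ and $L'$.

\begin{lem}\label{turn}
Let $B$ be a screen and $i\neq j$. As $B'$ runs through the screens with $y_i'=y_i$, the points $y_j'$ span $(y_i+Z_j)^\perp$, and they are not pairwise orthogonal.
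\end{lem}

\begin{proof}
All these points lie in $(y_i+Z_j)^\perp$, because screens are singular.

Let $C$ be any hyperplane of $B$ with $C\cap L=y_i$. By \eqref{rank}, $Z_h\cap C^\perp=0$ for $h\neq i$, while $Z_i\cap C^\perp$ is a point $e$, which lies outside $B$. Consequently \emph{every} singular $(k+1)$-space $B'\supset C$ that is not orthogonal to $e$ is a screen, and it has $y_i'=y_i$. By \eqref{range}, Lemma~\ref{span} applies to $\Res(C)$, and it shows that these spaces $B'$ span $C^\perp$.

Since $C$ is opposite $Z_j$, we have
\[
C^\perp=C\oplus(C+Z_j)^\perp\qquad\text{and}\qquad B'=C\oplus y_j'\quad\text{with }\ y_j'\subseteq(C+Z_j)^\perp .
\]
So the corresponding points $y_j'$ span $(C+Z_j)^\perp$. This space is isometric to $C^\perp/C$, which is non-zero and non-degenerate. That proves the second assertion.

Finally, the possible hyperplanes $C$ intersect in $y_i$. As $B\cap Z_j=0$, the spaces $C+Z_j$ intersect in $y_i+Z_j$. Hence the spaces $(C+Z_j)^\perp$ span $(y_i+Z_j)^\perp$.
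\end{proof}

\begin{prop}\label{kernel}
The subspaces $Z_0,\dots,Z_s$ contain a common $(k-1)$-space.
\end{prop}

\begin{proof}
For a screen $B$, put $H_h=Z_h\cap L^\perp$. If $i\neq h$, then $L=y_h+y_i$, and so $H_h=Z_h\cap y_i^\perp$. Thus $H_h$ has dimension $k-1$, and it does not change when $B$ is replaced by a screen $B'$ with $y_i'=y_i$. In particular, $H_h$ is orthogonal to all projections $y_j'$ onto such screens. Lemma~\ref{turn} therefore yields, for every screen,
\begin{equation}\label{key}
H_h\subseteq y_i+Z_j\qquad\text{whenever }i\notin\{h,j\}.
\end{equation}

Fix $B$. We claim that $H_1$ lies in every member. Otherwise, after renumbering, there is a vector $v\in H_1\setminus Z_2$. Let $B'$ be any screen with $y_2'=y_2$. It defines the same space $H_1$, so \eqref{key} for $B'$ gives $v=a+z$ with $0\neq a\in y_0'$ and $z\in Z_2$. Both $v$ and $a$ are orthogonal to $H_1$, hence so is $z$. Therefore
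\[
y_0'\subseteq H_1+(Z_2\cap H_1^\perp).
\]
The right-hand side is a singular subspace that does not depend on $B'$. So the points $y_0'$ are pairwise orthogonal, contradicting Lemma~\ref{turn}.
\end{proof}

\subsection{Oriflamme geometries---Type \texorpdfstring{$\mathsf{D}_n$}{Dn}}

Only the generators of hyperbolic quadrics are left.

\begin{lem}\label{halfspin}
A blocking family $Z_0,\dots,Z_s$ of generators of one class of $\Gamma=\sQ^+(2n-1,s)$, $n\geq3$, consists of all generators of that class through a singular $(n-2)$-space.
\end{lem}

\begin{proof}
Let $P$ be a hyperplane meeting $\Gamma$ in a parabolic quadric $\Gamma'$ of rank $n-1$. The $Z_i\cap P$ are generators of $\Gamma'$. Suppose that a generator of $\Gamma'$ is disjoint from all of them. It lies in one generator of $\Gamma$ of each class, and we choose the one, $X$, for which the numbers $\dim(X\cap Z_i)$ are even. These numbers are at most $1$, hence zero, a contradiction.

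So Proposition~\ref{generators} applies to the $Z_i\cap P$. In particular the $Z_i$ are distinct, and it suffices to find an $(n-2)$-space contained in all of them. If the subspace $K$ of that proposition has dimension $n-2$, we are done. Otherwise, passing to $\Res(K)$, we may assume that $n=3$ and that the lines $M_i=Z_i\cap P$ form a regulus. They span a $4$-space $R$ meeting $\Gamma$ in a grid, and $R^\perp$ is a complement of $R$ containing exactly two points $a,b$ of $\Gamma$. The two planes of $\Gamma$ through $M_i$ are $a+M_i$ and $b+M_i$. For $i\neq j$, the planes $a+M_i$ and $b+M_j$ are disjoint and thus lie in different classes. So all $Z_i$ contain $a$, or all contain $b$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $T$ be blocking, and list it as a family of $c+1$ vertices. Projective spaces are covered by Proposition~\ref{An}, and quadrangles by Lemma~\ref{quad} and its dual. So let $\Gamma$ have rank $n\geq3$.

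Suppose that $k$ satisfies \eqref{range}. By Proposition~\ref{kernel} and Lemma~\ref{residue}, $T$ is a blocking family of points in the residue of a singular $(k-1)$-space. If $k\leq n-2$, this residue has rank at least $3$, and Lemma~\ref{points} gives (1) or (3). If $k=n-1$, the dual of Lemma~\ref{quad} and Lemma~\ref{names}(ii) give (1), (3) or (5).

Otherwise $T$ consists of generators. For $t\geq2$, Proposition~\ref{generators} and Lemma~\ref{names}(i) give (1), (4) or (6). For $t=1$, Lemma~\ref{halfspin} gives (1).

Conversely, the members of a line of a projective Grassmannian cover a $(k+1)$-space, which meets every subspace of codimension $k$; so they form a blocking set. In all other cases, Lemma~\ref{residue} lets us assume that $T$ is one of the following.
\begin{itemize}
\item The set of points of a $2$-space. This meets every hyperplane $x^\perp$.
\item A regulus of the polar space $\sQ^+(3,s)$. This covers all points, so every line meets a member.
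\item One of the families of Lemma~\ref{quad}, or the dual of such a family.
\end{itemize}
In each case $T$ is blocking.
\end{proof}

\end{document}
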